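# True stationarity in stochastic weakly convex minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis and Drusvyatskiy showed that stochastic model-based methods reach, in $O(\varepsilon^{-4})$ samples, a point *near* an $\varepsilon$-stationary point of a weakly convex function. The returned point may have no small subgradient. For Lipschitz weakly convex losses, we show that one additional randomly tilted minibatch proximal step gives $\mathbb E\,\mathrm{dist}(0,\partial\varphi(\hat x))\le\varepsilon$ at the returned point. For uniformly Lipschitz losses this step needs $O(\sqrt d\,\varepsilon^{-2}+d\,\varepsilon^{-1})$ samples, so the total remains $O(\varepsilon^{-4})$ up to dimension $d\asymp\varepsilon^{-3}$. We prove that some dependence on $d$ is unavoidable. For arbitrary one-sided models, we make the distance to an $\varepsilon$-stationary point exponentially small at the original dimension-free cost.

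## 1. Setting and previous results

We minimize $\varphi=f+r$ on $\mathbb R^d$. Here $r$ is proper and closed, $f$ is locally Lipschitz, and $\varphi$ is $\rho$-weakly convex, meaning that $\varphi+\frac\rho2\|\cdot\|^2$ is convex. For $\lambda>0$ with $\lambda\rho\le\frac12$, let
$$\varphi_\lambda(x)=\min_y\Big\{\varphi(y)+\tfrac1{2\lambda}\|y-x\|^2\Big\},\qquad G_\lambda(x)=\|\nabla\varphi_\lambda(x)\|,\qquad G_0(x)=\mathrm{dist}(0,\partial\varphi(x)).$$
If $G_\lambda(x)\le\varepsilon$, then $x$ is within $\lambda\varepsilon$ of a point where $G_0\le\varepsilon$.

A smaller parameter gives a stronger criterion: $G_\lambda\le2G_{\lambda'}$ for $0\le\lambda'\le\lambda$ (Lemma 5). There is no converse. For $\varphi=|\cdot|$ and $x\neq0$, we have $G_\lambda(x)\le|x|/\lambda$ but $G_0(x)=1$.

We can draw i.i.d. samples $\xi$, and all sampled functions are jointly measurable. For a random constant $L(\xi)\geq 0$, write $L_p$ for its $L^p$ norm. Set $L=L_2$ and assume $0<L<\infty$.

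**Assumption B (the one-sided models of [1]).** On an open convex set $U\supseteq\mathrm{dom}\,r$ there are models $f_x(y,\xi)$ with
$$\mathbb Ef_x(x,\xi)=f(x),\qquad \mathbb Ef_x(y,\xi)\le f(y)+\tfrac\tau2\|y-x\|^2,\qquad f_x(x,\xi)-f_x(y,\xi)\le L(\xi)\|x-y\|.$$
Each $f_x(\cdot,\xi)+r$ is closed and $\eta$-weakly convex, where $\tau,\eta\ge0$ and $\tau+\eta\le\rho$.

Under Assumption B, $f$ is $L$-Lipschitz on $U$ [1, Lemma 4.1].

**Assumption S (sampled losses).** We have $f(x)=\mathbb Ef(x,\xi)$, each $f(\cdot,\xi)$ is $L(\xi)$-Lipschitz on $\mathrm{dom}\,r$, and each $\varphi^\xi:=f(\cdot,\xi)+r$ is $\rho$-weakly convex.

This is the usual stochastic proximal point setting. After extending the losses to Lipschitz functions on $\mathbb R^d$, the models $f_x(y,\xi)=f(y,\xi)$ satisfy Assumption B.

**The theorem being improved** is [1, Theorem 4.3]. Suppose Assumption B holds, $\rho>0$, $x_0\in\mathrm{dom}\,r$, and $\Delta>0$ bounds $\varphi_{1/(2\rho)}(x_0)-\inf\varphi$. Take $\bar\rho=2\rho$ and $\gamma^2=\Delta/(4\rho L^2)$ in that theorem. Then $N$ model steps produce $c\in\mathrm{dom}\,r$ with
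$$\mathbb E\,G_{1/(2\rho)}(c)^2\le\varepsilon_N^2:=16\Big(\frac{\rho\Delta}N+L\sqrt{\frac{\rho\Delta}N}\Big).\tag{1}$$

The best related results known to me are these.

- **The rate.** The complexity $O(\rho\Delta L^2\varepsilon^{-4})$ in (1) is optimal for first-order methods in high dimension. Arjevani et al. [2] proved the $\varepsilon^{-4}$ lower bound for noisy oracles. Li and Pan [3] proved the matching bound even for exact oracles.
- **Smaller $\lambda$.** Applying [1] with parameter $\lambda$ costs $O(\Delta L^2\lambda^{-1}\varepsilon^{-4})$. The weaker $(\delta,\varepsilon)$-Goldstein criterion costs $O(\Delta L^2\delta^{-1}\varepsilon^{-3})$ [4]. For *convex* problems, recursive regularization gives $\varepsilon^{-2}$ rates up to logarithms [5, 6, 7].
- **Uniform convergence.** Empirical subdifferentials converge uniformly under VC-type assumptions [8]. In general they do not, even for Lipschitz convex losses in the plane [9].
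- **The true residual $G_0$.** For general *convex* losses, and for monotone operators, Areces, Duchi and Sommers [10] construct an estimator with $G_0(\hat x_n)\to0$ in probability. Their guarantee is asymptotic. They also show that empirical minimizers can be far from stationary at every sample size.

## 2. New results

Given a center $c$, draw $\xi_1,\dots,\xi_n$ and an independent $Y\sim\mathcal N(0,s^2I)$. Define the *tilted proximal step*
$$\hat x=\operatorname*{argmin}_x\Big\{\frac1n\sum_{i=1}^n\varphi^{\xi_i}(x)+\frac1{2\lambda}\|x-c\|^2-\langle Y,x\rangle\Big\},\qquad s^2=\frac{12L^2}{n\sqrt d}.\tag{2}$$

**Theorem 1 (from near-stationarity to stationarity).** Suppose Assumption S holds with $\rho\ge0$. For all $c\in\mathbb R^d$, $\lambda>0$ with $\lambda\rho\le\frac12$, $n\ge\max\{d,2\}$ and $p\in[2,\infty]$,
$$\mathbb E\,\mathrm{dist}(0,\partial\varphi(\hat x))\le G_\lambda(c)+21L\,\frac{d^{1/4}}{\sqrt n}+30L_p\Big(\frac dn\Big)^{1-1/p}.\tag{3}$$

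Apply this with fresh samples to the point $c$ in (1), for which $\mathbb EG_{1/(2\rho)}(c)\le\varepsilon_N$. This gives the main improvement.

**Corollary 2.** Suppose Assumption S holds with $\rho>0$, and let $0<\varepsilon\le L$. The method of [1], followed by one step (2), returns $\hat x$ with $\mathbb E\,\mathrm{dist}(0,\partial\varphi(\hat x))\le\varepsilon$ using
$$O\Big(\frac{\rho\Delta L^2}{\varepsilon^4}+\frac{\sqrt d\,L^2}{\varepsilon^2}+d\Big(\frac{L_p}\varepsilon\Big)^{p/(p-1)}\Big)$$
samples. The last exponent is $1$ when $p=\infty$.

With only a second moment, the extra cost is $O(dL^2/\varepsilon^2)$. If $L(\xi)\equiv L$, the original term dominates whenever $d\le\min\{(\rho\Delta)^2\varepsilon^{-4},\,\rho\Delta L\varepsilon^{-3}\}$.

For convex losses, $\lambda$ may be arbitrarily large, and $G_\lambda(c)^2\le2(\varphi(c)-\inf\varphi)/\lambda$. Thus (3) also gives an explicit rate for the Lipschitz convex problem of [10]. To my knowledge, it is the first finite-sample bound on $G_0$ for general nonsmooth losses, even in the convex case.

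The next result needs only the hypotheses of [1].

**Theorem 3 (all models, no dimension dependence).** Suppose Assumption B holds with $\rho>0$. Let $0<\varepsilon\le L$, let $K\ge1$ be an integer, and put $\lambda=2^{-K}/(2\rho)$. The method of Section 5 returns $x$ with $\mathbb EG_\lambda(x)^2\le\varepsilon^2$ after
$$O\big(\rho\Delta L^2\varepsilon^{-4}+K^3L^2\varepsilon^{-2}\big)$$
single-sample model steps.

Taking $K\asymp(\rho\Delta/\varepsilon^2)^{1/3}$ preserves the complexity in (1). It reduces the distance to a nearly stationary point from $\varepsilon/(2\rho)$ to $2^{-K}\varepsilon/(2\rho)$.

The last result shows that no dimension-free bound exists at $\lambda=0$.

**Theorem 4 (dimension dependence is necessary).** For every $n\ge1$ and $\Delta>0$ there is a dimension $d$ with the following property. Consider any measurable, possibly randomized, estimator $\hat x$ that sees $n$ sampled losses in full. There is an instance of Assumption S with $r=\frac12\|\cdot\|^2$, convex $\varphi^\xi$, $L(\xi)\equiv2$ and $\varphi(0)-\inf\varphi\le\Delta$, on which
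$$\mathbb P\big(G_0(\hat x)\ge\tfrac1{25}\big)\ge\tfrac12.$$

**Scope.** Corollary 2 counts samples, and step (2) solves one strongly convex minibatch problem exactly. Solving it to distance $\delta$ gives a point within $\delta$ of $\hat x$, with a sample size independent of $\delta$. Theorem 4 is qualitative, and I do not claim that the powers of $d$ in (3) are optimal.

**Sources of ideas.**

- Randomizing the proximal center appears in [10]. The random tilt and its change-of-variables density come from objective perturbation in differential privacy [11], where leverage scores have also been used [12]. Those analyses assume smooth losses. The new ingredient is Lemma 6, which involves no smoothness constant.
- Passing from total variation stability to generalization is standard [13].
- Theorem 3 adapts recursive regularization [5, 6, 7] to weakly convex one-sided models.
- Theorem 4 combines the standard random-rotation technique (see [2, 3]) with the idea, from adaptive data analysis, that accurate answers use up samples [14].

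## 3. Facts about the envelope

Recall that $\nabla\varphi_\lambda(x)=(x-\mathrm{prox}_{\lambda\varphi}(x))/\lambda$.

**Lemma 5.** Let $\lambda>0$ and $\lambda\rho\le\frac12$.

1. We have $v\in\partial\varphi(z)$ if and only if $\nabla\varphi_\lambda(z+\lambda v)=v$.
2. The map $\nabla\varphi_\lambda$ is $1/\lambda$-Lipschitz.
3. We have $G_\lambda\le2G_{\lambda'}$ for $0\le\lambda'\le\lambda$.

*Proof.* Part 1 is the optimality condition of the strongly convex proximal problem.

For $v\in\partial\varphi(z)$ and $v'\in\partial\varphi(z')$, weak convexity gives $\langle v-v',z-z'\rangle\ge-\rho\|z-z'\|^2$. Hence
$$\|(z+\lambda v)-(z'+\lambda v')\|^2\ge(1-2\lambda\rho)\|z-z'\|^2+\lambda^2\|v-v'\|^2,$$
which proves part 2.

For part 3, assume $G_{\lambda'}(x)<\infty$. Write $x=z+\lambda'v$ with $v\in\partial\varphi(z)$ and $\|v\|=G_{\lambda'}(x)$. Parts 1 and 2 give $\|\nabla\varphi_\lambda(x)-v\|\le(\lambda-\lambda')\|v\|/\lambda\le\|v\|$. ∎

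## 4. Proof of Theorem 1

We first prove a bound for smooth losses that does not depend on their smoothness, and then pass to the limit. Write $z_+=\max\{z,0\}$ and $z_-=\max\{-z,0\}$.

### 4.1 Removing one sample

**Lemma 6.** Let $n\ge2$ and let $F_1,\dots,F_n$ be $C^2$ strongly convex functions on $\mathbb R^d$ with average $\bar F$. Suppose $\|\nabla F_i-\nabla\bar F\|\le k_i$ everywhere. For $Y\sim\mathcal N(0,s^2I)$, define $X$ and $X_{-i}$ by
$$\nabla\bar F(X)=Y,\qquad\nabla(\bar F-F_i/n)(X_{-i})=Y.$$
Then there are $a_i\in[0,1]$ with $\sum_ia_i\le d$ such that the laws of $X$ and $X_{-i}$ satisfy
$$\mathrm{TV}(X,X_{-i})\le a_i+\frac32\cdot\frac{s\sqrt d+k_i}{ns}.$$

*Proof.* Let $\gamma$ be the density of $Y$, and let $H_i=\nabla^2F_i$ and $H=\nabla^2\bar F$. The gradient of a $C^2$ strongly convex function is a diffeomorphism of $\mathbb R^d$. Therefore $X$ and $X_{-i}$ have densities
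$$\pi=\gamma(\nabla\bar F)\det H,\qquad\pi_i=\gamma(\nabla\bar F-\nabla F_i/n)\det(H-H_i/n).$$
Put $u=\nabla F_i(X)$ and $A_i=\frac1nH^{-1/2}H_iH^{-1/2}$, evaluated at $X$. Then
$$\frac{\pi_i(X)}{\pi(X)}=e^Z\det(I-A_i),\qquad Z=\frac{\langle Y,u\rangle}{ns^2}-\frac{\|u\|^2}{2n^2s^2}.$$
Since $\|u-Y\|\le k_i$, we have $\mathbb E\|u\|^2\le m^2$, where $m=s\sqrt d+k_i$.

*The determinant.* The matrices $A_i$ are positive semidefinite and sum to $I$. Hence
$$0\le1-\det(I-A_i)\le\min\{1,\operatorname{tr}A_i\}.$$
Set $a_i=\mathbb E\min\{1,\operatorname{tr}A_i\}$, so that $\sum_i a_i\le d$. For $D\in[0,1]$ we have $(1-e^ZD)_+\le1-D+Z_-$. Therefore
$$\mathrm{TV}(X,X_{-i})=\mathbb E\Big(1-\frac{\pi_i(X)}{\pi(X)}\Big)_+\le a_i+\frac{\mathbb E\langle Y,u\rangle_-}{ns^2}+\frac{m^2}{2n^2s^2}.\tag{4}$$

*The inner product.* The vector $u$ depends on $Y$, and Cauchy–Schwarz would lose a factor $\sqrt d$. To avoid this loss we *increase* the weight of $F_i$. For $t>0$, the map $\nabla\bar F+t\nabla F_i$ is a diffeomorphism and $\det(H+tH_i)\ge\det H$. Thus
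$$1=\int\gamma(\nabla\bar F+t\nabla F_i)\det(H+tH_i)\,dx\ \ge\ \mathbb Ee^W,\qquad W=-\frac{t\langle Y,u\rangle}{s^2}-\frac{t^2\|u\|^2}{2s^2}.$$
Since $W_+\le e^W/2$,
$$\frac t{s^2}\,\mathbb E\langle Y,u\rangle_-\le\mathbb EW_++\frac{t^2m^2}{2s^2}\le\frac12+\frac{t^2m^2}{2s^2}.$$
Choosing $t=s/m$ gives $\mathbb E\langle Y,u\rangle_-\le sm$.

With $b=m/(ns)$, inequality (4) becomes $\mathrm{TV}\le a_i+b+b^2/2$. This proves the claim when $b\le1$. When $b>1$ the claim is trivial. ∎

### 4.2 The population residual

**Proposition 7.** Let $F_\xi$ be closed $\mu$-strongly convex functions, $\mu>0$, with a common nonempty domain $D$. Suppose $F_\xi(x)$ is integrable for each $x\in D$, and $F_\xi-F_{\xi'}$ is $(L(\xi)+L(\xi'))$-Lipschitz on $D$. Let $F=\mathbb EF_\xi$ and
$$X=\operatorname*{argmin}_x\Big\{\frac1n\sum_iF_{\xi_i}(x)-\langle Y,x\rangle\Big\},$$
where $Y\sim\mathcal N(0,s^2I)$ is independent of the samples. For $n\ge\max\{d,2\}$, $s>0$ and $p\in[2,\infty]$,
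$$\mathbb E\,\mathrm{dist}(0,\partial F(X))\le B:=s\sqrt d+\frac{12L^2}{ns}+10L_p\Big(\frac dn\Big)^{1-1/p}.$$

*Proof.* **Step 1: smooth losses.** Suppose first that every $F_\xi$ is $C^2$ on $\mathbb R^d$, and let $g(x)=\mathbb E\nabla F_\xi(x)$. We show that $\mathbb E\|g(X)\|\le B$.

Let $v(x)=g(x)/\|g(x)\|$, with $v(x)=0$ when $g(x)=0$. Define
$$q(x,\xi)=\langle v(x),\,g(x)-\nabla F_\xi(x)\rangle.$$
For fixed $x$, this has mean zero. Also $|q(x,\xi_i)|\le\sigma_i:=L(\xi_i)+\mathbb EL(\xi)$. The optimality condition for $X$ gives
$$\|g(X)\|=\langle v(X),Y\rangle+\frac1n\sum_iq(X,\xi_i).\tag{5}$$

Condition on the samples and apply Lemma 6 with $k_i=L(\xi_i)+\frac1n\sum_jL(\xi_j)$. The point $X_{-i}$ is independent of $\xi_i$, so $\mathbb Eq(X_{-i},\xi_i)=0$. Given the samples, the means of $q(X,\xi_i)$ and $q(X_{-i},\xi_i)$ differ by at most $2\sigma_i$ times the total variation distance. Hence
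$$\mathbb Eq(X,\xi_i)\le2\,\mathbb E[\sigma_ia_i]+\frac{3\sqrt d\,\mathbb E\sigma_i}n+\frac{3\,\mathbb E[\sigma_ik_i]}{ns}\le2\,\mathbb E[\sigma_ia_i]+\frac{6L\sqrt d}n+\frac{12L^2}{ns}.$$
Because $a_i\in[0,1]$ and $\sum_i a_i\le d$, Hölder's inequality gives
$$\frac1n\sum_i\mathbb E[\sigma_ia_i]\le2L_p(d/n)^{1-1/p}.$$
Finally, $\mathbb E\|Y\|\le s\sqrt d$ and $L\sqrt d/n\le L_p(d/n)^{1-1/p}$. Substituting in (5) proves $\mathbb E\|g(X)\|\le B$.

**Step 2: smoothing.** In general, let $e_\nu F_\xi$ be the Moreau envelope of $F_\xi$ with parameter $\nu\in(0,1]$. Let $V$ have a smooth symmetric density supported in the unit ball, and set
$$F_\xi^\nu(x)=\mathbb E_V\,e_\nu F_\xi(x+\nu V).$$
This function is smooth and $\mu/(1+\nu\mu)$-strongly convex. Since $e_\nu F_\xi$ is convex with $1/\nu$-Lipschitz gradient,
$$e_\nu F_\xi\le F_\xi^\nu\le F_\xi+\nu/2.\tag{6}$$

The Lipschitz condition on differences is preserved. To see this, let $z=\mathrm{prox}_{\nu F_\xi}(x)$ and $z'=\mathrm{prox}_{\nu F_{\xi'}}(x)$. Adding the strong convexity inequalities of the two proximal problems gives
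$$\|z-z'\|^2/\nu\le(F_\xi-F_{\xi'})(z')-(F_\xi-F_{\xi'})(z)\le(L(\xi)+L(\xi'))\|z-z'\|.$$
So the gradients of the two envelopes differ by at most $L(\xi)+L(\xi')$. The same holds after averaging over $V$.

Define $X^\nu$ and $g^\nu$ from the losses $F_\xi^\nu$, using the same samples and the same $Y$. By Step 1,
$$\mathbb E\|g^\nu(X^\nu)\|\le B.\tag{7}$$

**Step 3: the limit.** Fix the samples and $Y$, and let $\nu\downarrow0$ along a sequence. The continuous functions $e_\nu F_\xi$ increase pointwise to $F_\xi$. By (6),
$$x^\nu\to x\quad\Longrightarrow\quad\liminf F_\xi^\nu(x^\nu)\ge F_\xi(x).\tag{8}$$
The smoothed tilted objectives all dominate the coercive function $\frac1n\sum_ie_1F_{\xi_i}-\langle Y,\cdot\rangle$. Their minimum values exceed the unsmoothed minimum by at most $\nu/2$. So $X^\nu$ is bounded, and by (8) each cluster point minimizes the unsmoothed objective. Hence $X^\nu\to X$.

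Suppose $g^\nu(X^\nu)\to w$ along a subsequence. For $z\in D$, convexity and (6) give
$$F(z)+\nu/2\ge\mathbb E_\xi F_\xi^\nu(X^\nu)+\langle g^\nu(X^\nu),z-X^\nu\rangle,$$
where $\xi$ is a fresh sample. To apply Fatou's lemma, fix $\xi_0$ and let $z_0$ minimize $F_{\xi_0}$. Strong convexity and the Lipschitz condition give the integrable lower bound
$$F_\xi^\nu\ge\inf F_\xi\ge F_\xi(z_0)-\frac{(L(\xi)+L(\xi_0))^2}{2\mu}.$$
Fatou's lemma and (8) now yield $F(z)\ge F(X)+\langle w,z-X\rangle$. Thus $w\in\partial F(X)$.

It follows that $\mathrm{dist}(0,\partial F(X))\le\liminf\|g^\nu(X^\nu)\|$. A second application of Fatou's lemma, together with (7), finishes the proof. ∎

### 4.3 Conclusion

Apply Proposition 7 to $F_\xi=\varphi^\xi+\frac1{2\lambda}\|\cdot-c\|^2$ with $\mu=1/(2\lambda)$. Then $X=\hat x$, and $F$ is minimized at $z=\mathrm{prox}_{\lambda\varphi}(c)$.

If $w\in\partial F(\hat x)$, strong convexity gives $\|\hat x-z\|\le2\lambda\|w\|$. Moreover $w-(\hat x-c)/\lambda\in\partial\varphi(\hat x)$. Therefore
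$$G_0(\hat x)\le\|w\|+\frac{\|\hat x-z\|}\lambda+\frac{\|z-c\|}\lambda\le3\|w\|+G_\lambda(c).$$
So $\mathbb EG_0(\hat x)\le G_\lambda(c)+3B$. For the value of $s$ in (2), the first two terms of $B$ sum to $2\sqrt{12}\,Ld^{1/4}/\sqrt n\le7Ld^{1/4}/\sqrt n$. This proves (3). ∎

## 5. Proof of Theorem 3

**Estimating a proximal point.** Fix $c\in\mathrm{dom}\,r$ and $0<\lambda\le1/(2\rho)$. Start at $y_0=c$. For $t=0,\dots,m-1$, draw a fresh $\xi_t$ and let $y_{t+1}$ minimize
$$h_t(y)=f_{y_t}(y,\xi_t)+r(y)+\frac{\|y-c\|^2}{2\lambda}+\frac{\beta_t}2\|y-y_t\|^2,\qquad\beta_t=\frac{t+2}{2\lambda}-\tau\ge\frac{t+1}{2\lambda}.$$
After completing the square, this is one proximal step on a sampled model.

Let $F=\varphi+\frac1{2\lambda}\|\cdot-c\|^2$, let $z$ be its minimizer, and set $D_t=\mathbb E\|y_t-z\|^2$. Write $\mathbb E_t$ for expectation given the past. As in [1, Lemma 4.2], Assumption B and strong convexity give
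$$\begin{aligned}
\mathbb E_th_t(z)&\le F(z)+\tfrac{\beta_t+\tau}2\|y_t-z\|^2,\\
h_t(z)&\ge h_t(y_{t+1})+\tfrac{\beta_t+1/\lambda-\eta}2\|y_{t+1}-z\|^2,\\
h_t(y_{t+1})&\ge F(y_{t+1})+f_{y_t}(y_t,\xi_t)-f(y_t)-\tfrac{(L(\xi_t)+L)^2}{2\beta_t},\\
F(y_{t+1})&\ge F(z)+\tfrac{1/\lambda-\rho}2\|y_{t+1}-z\|^2.
\end{aligned}$$
The third line uses the Lipschitz bounds for the model and for $f$, followed by minimization over $\|y_{t+1}-y_t\|$.

Combine these inequalities and use $\tau+\eta+\rho\le1/\lambda$ to get
$$\frac{t+4}{2\lambda}D_{t+1}\le\frac{t+2}{2\lambda}D_t+\frac{8\lambda L^2}{t+1}.$$
Multiplying by $2\lambda(t+3)$ gives $(t+3)(t+4)D_{t+1}\le(t+2)(t+3)D_t+48\lambda^2L^2$. Since $D_0=\lambda^2G_\lambda(c)^2$, summing yields
$$\frac{D_m}{\lambda^2}\le\frac{6\,G_\lambda(c)^2}{m^2}+\frac{48L^2}m.\tag{9}$$

**Halving the parameter.** Put $c^+=(c+y_m)/2$, which lies in the convex set $\mathrm{dom}\,r$. Let $v=(c-z)/\lambda\in\partial\varphi(z)$. Since $(c+z)/2=z+\frac\lambda2v$, Lemma 5(1) gives $\nabla\varphi_{\lambda/2}((c+z)/2)=v$. Lemma 5(2) then gives
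$$G_{\lambda/2}(c^+)\le G_\lambda(c)+\|y_m-z\|/\lambda.\tag{10}$$

**The method.** Let $c_0$ be the point in (1), and let $\lambda_k=2^{-k}/(2\rho)$. For $k=0,\dots,K-1$, obtain $c_{k+1}=c_k^+$ using parameter $\lambda_k$. Return $c_K$.

Set $R_k=(\mathbb EG_{\lambda_k}(c_k)^2)^{1/2}$. By (9), (10) and Minkowski's inequality,
$$R_{k+1}\le(1+3/m)R_k+7L/\sqrt m.$$
For $m\ge3K$, this implies $R_K\le e\,(\varepsilon_N+7KL/\sqrt m)$. Choose $N=O(1+\rho\Delta L^2/\varepsilon^4)$ so that $\varepsilon_N\le\varepsilon/6$, and take $m=\lceil(42KL/\varepsilon)^2\rceil$. Then $R_K\le\varepsilon$, and the method uses $N+Km$ steps. ∎

## 6. Proof of Theorem 4

The instance has $2n$ blocks of variables at rapidly decreasing scales. Making one block stationary requires correlating it with an observed sample. That sample then becomes useless in all later blocks, so at least $n$ blocks are not stationary. Notation in this section is local.

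### 6.1 Construction

A *$\delta$-feature map* on $\mathbb R^k$ is a smooth compactly supported map $\Lambda$ into a Euclidean space such that

- $\|\Lambda\|=1$ on $[-2,2]^k$, and
- $\langle\Lambda(w),\Lambda(w')\rangle=0$ whenever $\|w-w'\|_\infty\ge\delta$.

To build one, cover the cube by finitely many bump functions with small supports, and normalize the vector of their values on the cube. For $k=0$, take $\Lambda=1$.

Set $T=2n$, $N=100n$, $\kappa=1/(10n)$ and $\theta_1=1$. Successively choose a $\theta_t$-feature map $\Theta_t$ on $\mathbb R^{t-1}$, let $\ell_t$ be its Lipschitz constant with respect to $\|\cdot\|_\infty$, and put
$$\theta_{t+1}=\min\{\theta_t,\ \kappa/(4+8\ell_t)\}.$$
Choose $\omega\in(0,\kappa/4]$ so small that the sequence $\gamma_1=0$, $\gamma_{t+1}=\omega+(1+2\ell_t)\gamma_t$ satisfies $\ell_t\gamma_t\le1/10$ for all $t\le T$.

Let $e_0,\dots,e_N$ be the standard basis of $\mathbb R^{N+1}$. Put $b_0=e_0$ and $b_i=e_0+e_i$ for $i\ge1$. Let $w=(w_1,\dots,w_T)$, with $w_t$ in the closed unit ball of $\mathbb R^{d_t}$. For $0\le i\le N$, define recursively
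$$z_{t,i}(w)=U_t\big[\Psi_t(w_{<t})\otimes\Theta_t(h_{<t,i}(w))\otimes b_i\big],\qquad h_{t,i}(w)=\langle w_t,z_{t,i}(w)\rangle.$$
Here $U_t$ is a linear isometry into $\mathbb R^{d_t}$, so $\|z_{t,i}\|\le\sqrt2$ and $|h_{t,i}|\le\sqrt2$. The maps $\Psi_t$ and dimensions $d_t$ are chosen in increasing order of $t$, as follows.

- By uniform continuity, choose $\delta_t>0$ such that, for all $i$ and all $U_1,\dots,U_{t-1}$,
$$\|w_{<t}-w'_{<t}\|_\infty<\delta_t\quad\Longrightarrow\quad\|h_{<t,i}(w)-h_{<t,i}(w')\|_\infty\le\theta_t.\tag{11}$$
Let $\Psi_t$ be a $\delta_t$-feature map.
- Let $M_t$ be the dimension of the domain of $U_t$, and set $d_t=M_t+\lceil2TM_t/\omega^2\rceil$.

Let $d=\sum_td_t$. For $x=(x_1,\dots,x_T)\in\mathbb R^d$ and scales $a_t>0$, put
$$u_t=x_t/a_t,\qquad w_t=u_t/\sqrt{1+\|u_t\|^2},\qquad C_i(x)=(a_tz_{t,i}(w))_{t\le T}.$$
The vector $z_{t,i}$ depends only on $x_{<t}$. Once $a_1,\dots,a_{t-1}$ are fixed, its first two derivatives in $x$ are bounded uniformly over $x$, $i$ and the isometries. We may therefore choose $a_t\le1/(300n)$ successively so small that $\|C_i\|\le\Delta$, $\|\nabla C_i\|_{\rm op}\le1/100$, and $\nabla C_i$ is $1$-Lipschitz.

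Let $\xi$ be uniform on $\{1,\dots,N\}$, and define
$$f(x,i)=H(x-C_i(x)),\qquad H(y)=T^{-1/2}\sum_t\|y_t\|,\qquad r(x)=\tfrac12\|x\|^2.$$
The function $H$ is convex and $1$-Lipschitz. So $f(\cdot,i)$ is $2$-Lipschitz and $1$-weakly convex [1, §2.1], and $f(\cdot,i)+r$ is convex. Also $\varphi\ge0$ and $\varphi(0)\le\Delta$.

### 6.2 The output stays near the observed span

Draw the $U_t$ independently and uniformly. Let $S$ be the set of sampled indices, so $|S|\le n$. Define
$$W_{t,i}=\operatorname{span}_{w'}\{\Psi_t(w'_{<t})\otimes\Theta_t(h_{<t,i}(w'))\},\qquad V_t=\sum_{i\in S}W_{t,i}\otimes b_i.$$
From now on $x$, $u$ and $w$ refer to the estimator's output.

The space $V_t$ is determined by $S$ and $U_{<t}$. The observed losses depend on $U_t$ only through its restriction to $V_t$. Condition on this restriction, on the other isometries, on the sampled indices and on the estimator's random seed. Then $w_t$ is fixed, while $U_t$ maps $V_t^\perp$ uniformly at random into $(U_tV_t)^\perp$. Hence
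$$\mathbb E\|P_{V_t^\perp}U_t^\top w_t\|^2\le\frac{M_t}{d_t-M_t}\le\frac{\omega^2}{2T}.$$
By Markov's inequality and a union bound, with probability at least $\frac12$ there are vectors $y_{t,i}\in W_{t,i}$ such that
$$\Big\|U_t^\top w_t-\sum_{i\in S}y_{t,i}\otimes b_i\Big\|\le\omega\qquad\text{for all }t.\tag{12}$$
We show that (12) implies $G_0(x)\ge1/25$. Averaging over the isometries then gives a fixed hard instance.

### 6.3 Each sample is used at most once

Define
$$\zeta_t=\Psi_t(w_{<t})\otimes\Theta_t(h_{<t,0}),\qquad\Gamma_{t,i}=\|h_{<t,i}-h_{<t,0}\|_\infty.$$
Thus $\Gamma_{1,i}=0$ and $\Gamma_{t,i}$ is nondecreasing in $t$. Put $\alpha_{t,i}=\langle y_{t,i},\zeta_t\rangle$ for $i\in S$, and $\alpha_{t,i}=0$ for all other $i\ge1$.

For $i\geq1$, the vector $z_{t,i}-z_{t,0}$ is within $2\ell_t\Gamma_{t,i}$ of $U_t[\zeta_t\otimes e_i]$. So (12) gives
$$|h_{t,i}-h_{t,0}-\alpha_{t,i}|\le\omega+2\ell_t\Gamma_{t,i},\qquad h_{t,0}\le\omega+\sum_{i\in S}\alpha_{t,i}.\tag{13}$$
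For an unsampled index $j\ge1$, induction gives $\Gamma_{t,j}\le\gamma_t$. Consequently
$$\langle z_{t,j},z_{t,0}\rangle\ge1-\ell_t\gamma_t\ge0.9.\tag{14}$$

For $i\in S$ we have two facts.

**(a) If $\Gamma_{t,i}\ge2\theta_t$, then $\alpha_{t,i}=0$.** Consider a generator of $W_{t,i}$, indexed by $w'$. If $\|w'_{<t}-w_{<t}\|_\infty\ge\delta_t$, its $\Psi_t$ factor is orthogonal to that of $\zeta_t$. Otherwise, (11) gives $\|h_{<t,i}(w')-h_{<t,0}(w)\|_\infty\ge\theta_t$, so the $\Theta_t$ factors are orthogonal. Thus $W_{t,i}\perp\zeta_t$.

**(b) If $\alpha_{t,i}\ge\kappa$, then $\Gamma_{t+1,i}\ge2\theta_{t+1}$.** Otherwise, (13) would give $\kappa\le\omega+(2+4\ell_t)\theta_{t+1}\le3\kappa/4$.

Since $\theta_t$ is nonincreasing, (a) and (b) show that each $i\in S$ has $\alpha_{t,i}\ge\kappa$ for at most one $t$. So there is a set $J$ of $n$ blocks in which every $\alpha_{t,i}<\kappa$. By (13),
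$$h_{t,0}\le\omega+n\kappa\le1/8\qquad(t\in J).\tag{15}$$

### 6.4 The remaining blocks are not stationary

For each $t\in J$, we find a unit vector $q_t$ such that $\langle x_t,q_t\rangle\ge-3a_t$ and
$$\Big\langle\frac{u_t-z_{t,j}}{\|u_t-z_{t,j}\|},\,q_t\Big\rangle\ge\frac1{10}\qquad\text{for every unsampled }j\geq1.\tag{16}$$

If $\|u_t\|>3$, take $q_t=u_t/\|u_t\|$. The left side of (16) is at least $(3-\sqrt2)/(3+\sqrt2)$.

If $\|u_t\|\le3$, take $q_t=-z_{t,0}$. By (15), $\langle u_t,z_{t,0}\rangle\le\sqrt{10}/8<0.4$. With (14), this gives $\langle u_t-z_{t,j},q_t\rangle\ge\frac12$. Since $\|u_t-z_{t,j}\|\le5$, inequality (16) follows.

By the chain and sum rules, every $v\in\partial\varphi(x)$ is within $1/100$ of a vector of the form
$$x+T^{-1/2}\Big(\frac1N\sum_{i=1}^Ng_{t,i}\Big)_{t\le T},\qquad g_{t,i}\in\partial\|\cdot\|\,(u_t-z_{t,i}).$$
At most one percent of the indices are sampled. So for $t\in J$, (16) gives
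$$\frac1N\sum_i\langle g_{t,i},q_t\rangle\ge0.099-0.01=0.089.$$
Let $q$ be the unit vector with blocks $q_t/\sqrt n$ for $t\in J$ and zero elsewhere. Then
$$\|v\|\ge\langle v,q\rangle\ge\frac{0.089}{\sqrt2}-\frac{3\sqrt n}{300n}-\frac1{100}>\frac1{25}.\qquad∎$$
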